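\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Irr}{\mathrm{Irr}}

\begin{document}
\title{On intersecting sets of wreath products in product action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any finite transitive permutation group, and let $\ell$ be the largest order of a subgroup of $K$ without derangements. We show that a maximum intersecting set of $K\wr S_k$ in product action has size $k^{r+o(1)}\ell^kk!$, where the integer $r$ is explicitly determined by $K$. For large $k$, we decide exactly when the size is $\ell^kk!$, and in that case we find all the maximum intersecting sets. This gives necessary and sufficient conditions on $K$ for $K\wr S_k$ to have the EKR property, the strict-EKR property, and the EKR property together with the EKR-module property. The conditions involve only subgroups of $K$, their cosets and their permutation characters.
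\end{abstract}

\maketitle

\section{Introduction}

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} says that, for $n>2k$, the largest families of pairwise intersecting $k$-subsets of an $n$-set are those whose members share a point. Analogues are known for many other objects, and we refer to \cite{GM} for an account. The analogue for the symmetric group is due to Deza and Frankl \cite{DF}, with the extremal families determined in \cite{CK,LM}.

The same questions can be asked of any finite group $G$ acting transitively on a set $\Omega$. Two elements $g,h$ \emph{intersect} if $g\omega=h\omega$ for some $\omega\in\Omega$, and a subset of $G$ is \emph{intersecting} if every two of its elements do. We write $\alpha(G)$ for the largest size of an intersecting set. The cosets of point stabilizers are the \emph{canonical} intersecting sets.

\begin{definition}
The group $G$ has the \emph{EKR property} if $\alpha(G)=|G|/|\Omega|$, and the \emph{strict-EKR property} if all its maximum intersecting sets are canonical. It has the \emph{EKR-module property} if the characteristic vectors of the canonical sets span a space containing the characteristic vector of each maximum intersecting set.
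\end{definition}

Every $2$-transitive group has the EKR property \cite{MST} and the EKR-module property (\cite{MS}, with a correction in \cite{Pan}). A primitive group can fail the EKR property only if it is almost simple or of product action type \cite[Theorem 1.3]{LPSX}. This article is about the second case. Throughout, $K$ is a transitive permutation group on a finite set $\Delta$ with $|\Delta|>1$, $H$ is a point stabilizer, and
\[W_k=K\wr S_k\]
acts on $\Delta^k$ in product action. This action is primitive when $K$ is primitive and not regular.

Direct products and imprimitive wreath products were studied in \cite{AM,HKMM}. For product actions, Li and Pantangi \cite[\S5]{LP} proved the EKR-module property of $K\wr S_2$ when $K$ is $2$-transitive. Li, Pantangi, Song and Xie \cite[\S3]{LPSX} found $\alpha(W_k)$ for a family of groups $K=\PSL(2,2^e)$, where a semiregular subgroup supplies a matching upper bound. To treat an arbitrary $K$ we need the following notions, the first of which is from \cite{HLX}.

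\begin{definition}
A \emph{fixer} is a subgroup of $K$ containing no derangement. We write $\ell$ for the largest order of a fixer, and call a fixer of order $\ell$ \emph{maximum}. A fixer $L$ is \emph{isolated} if every coset $Lu\neq L$ contains a derangement.
\end{definition}

If $L$ is a fixer, then $L\wr S_k$ is intersecting \cite[\S3]{LPSX}. Also $\alpha(K^k)=\alpha(K)^k$, and $K^k$ has index $k!$ in $W_k$. Hence
\[\ell^kk!\le\alpha(W_k)\le\alpha(K)^kk!.\]
These bounds are exponentially far apart whenever $K$ has an intersecting set larger than all its fixers. Moreover, $\alpha(K)$ is unknown for most $K$. Two examples show what can happen.

\begin{example}\label{ex:psl}
Let $q\equiv1\pmod 6$, and let $K=\PSL(2,q)$ act on the cosets of a subgroup $H$ of order $3$; this action is studied in \cite{HKKM}. The Sylow $3$-subgroups are cyclic, so the maximum fixers are the conjugates of $H$. If $h\in\mathrm{SL}(2,q)$ has order $3$, then $1+h+h^2=0$, so the traces of $u,hu,h^2u$ add up to zero for every $u$. They cannot all be $\pm1$, and so $H$ is isolated.

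However, $\alpha(K)\ge4$. Indeed, the form $\det(s+t)-\det s-\det t$ on $2\times2$ matrices has square discriminant. So has the $4\times 4$ matrix with $2$ on the diagonal and $-1$ elsewhere, whose determinant is $-27$. Hence there are four matrices of determinant $1$ with $\mathrm{tr}(s^{-1}t)=-1$ for $s\ne t$, and all their quotients have order $3$.
\end{example}

\begin{example}\label{ex:agl}
Write $V=\mathbb F_3^4=V_1\oplus V_2$ with $\dim V_1=2$. Let $c\in\GL(V)$ preserve both summands, with $c^2=-1$ on $V_1$ and $c=-1$ on $V_2$. Let $K=V\rtimes\GL(V)$ act on the cosets of $H=V_1\rtimes\langle c\rangle$. The elements with a fixed point are the translations and the conjugates of $c$, $c^{-1}$ and $c^2$. Thus $V$ is a fixer of order $81$.

Let $M$ be a fixer with image $\overline M\neq1$ in $\GL(V)$. Then $\overline M$ is a $2$-group whose Brauer character $\chi$ on $V$ takes only the values $0$ and $-2$ off the identity. Since $\langle\chi(\chi+2),1\rangle=24/|\overline M|$ is an integer, $|\overline M|\le8$. As $M$ has no element of order $6$, the group $M\cap V$ meets the fixed plane of an involution of $\overline M$ trivially. So $|M|\le72$, and $V$ is the only maximum fixer. It is not isolated, because $Vc$ consists of conjugates of $c$.
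\end{example}

\subsection{Main Results}
Our first theorem says that, for large $k$, intersecting sets of $K$ that are not cosets of subgroups give no advantage, unless a maximum fixer can be enlarged by a whole coset.

\begin{theorem}\label{exact}
\begin{enumerate}[{\rm(a)}]
\item Suppose that every maximum fixer of $K$ is isolated. Then, for all sufficiently large $k$, we have $\alpha(W_k)=\ell^kk!$, and the maximum intersecting sets of $W_k$ are precisely the cosets of the conjugates of the groups $L\wr S_k$, with $L$ a maximum fixer.
\item Otherwise $\alpha(W_k)\ge2\ell^kk!$ for all $k$.
\end{enumerate}
\end{theorem}

In case (b) the gain is at most polynomial in $k$, and we can identify its degree. Let $L$ be a maximum fixer. A tuple $(u_1,\dots,u_r)$ of elements of $K\setminus L$ is \emph{admissible} if no product
\[l_1x_1l_2x_2\cdots l_tx_t\qquad(l_1,\dots,l_t\in L)\]
is a derangement, where $x_1,\dots,x_t$ are chosen in any order from the $2r$ symbols $u_1,\dots,u_r,u_1^{-1},\dots,u_r^{-1}$, each symbol being used at most once. Let $r(K)\ge0$ be the greatest length of an admissible tuple, taken over all maximum fixers. We shall see in \S\ref{matchings} that it is finite.

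\begin{theorem}\label{growth}
For every finite transitive group $K$, we have $\alpha(W_k)=k^{r(K)+o(1)}\,\ell^kk!$ as $k\to\infty$.
\end{theorem}

In Example~\ref{ex:agl} the tuple $(c)$ is admissible, so the power of $k$ is needed. By averaging over cosets, the same formula holds for any transitive subgroup of bounded index in $W_k$, such as $K\wr A_k$.

We next turn to the three EKR properties. For $L\le K$, let $\pi_L$ be the permutation character of $K$ on the cosets of $L$.

\begin{theorem}\label{criteria}
The following hold for all sufficiently large $k$.
\begin{enumerate}[{\rm(a)}]
\item $W_k$ has the EKR property if and only if $\ell=|H|$ and every maximum fixer is isolated.
\item $W_k$ has the strict-EKR property if and only if $H$ is isolated and every maximum fixer is conjugate to $H$.
\item Suppose that every maximum fixer is isolated. Then $W_k$ has the EKR-module property if and only if $\pi_H-\pi_L$ is a character or zero for every maximum fixer $L$.
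\end{enumerate}
In particular, $W_k$ has both the EKR and EKR-module properties if and only if every maximum fixer $L$ is isolated and satisfies $\pi_L=\pi_H$.
\end{theorem}

These conditions are classical. The equality $\pi_L=\pi_H$ is Gassmann equivalence. The subgroup $H$ is isolated exactly when each point can be sent to each other point by a derangement. Thompson asked whether this holds in every primitive group, and M\"uller \cite{Mu1} gave a counterexample. Example~\ref{ex:psl} and part (b) show that $W_k$ can have the strict-EKR property when $K$ does not even have the EKR property.

The theorems allow results on subgroups to be turned into results on arbitrary intersecting sets. Huang, Li and Xie \cite[Theorem 3]{HLX} listed the fixers of order at least $|H|$ in primitive groups with socle $\PSL(2,q)$, so the next criterion can be read off from their table.

\begin{cor}\label{psl2}
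Let $K$ be primitive with socle $\PSL(2,q)$. For large $k$, the group $W_k$ has the strict-EKR property if and only if the point stabilizers are the only fixers of $K$ of order at least $|H|$.
\end{cor}

It is conjectured in \cite[Conjecture 1.4]{LPSX} that $\alpha(G)=O(|G_\omega|\sqrt{|\Omega|})$ for quasiprimitive groups $G$. Theorem~\ref{growth} confirms this for the following groups, without requiring any bound on $\alpha(K)$.

\begin{cor}\label{sqrt}
Let $K$ be primitive, with socle $\PSL(2,q)$ or a sporadic simple group. For large $k$, we have $\alpha(W_k)\le 2^{-k/2}\,|H\wr S_k|\sqrt{|\Delta|^k}$.
\end{cor}

Our proofs give no explicit value for ``sufficiently large''. They do not determine the maximum sets in case (b) of Theorem~\ref{exact}, and they do not settle the problem for almost simple groups, including the rank $3$ case left open in \cite{LP}.

The proofs of the three theorems use neither eigenvalue bounds nor the classification of finite simple groups. Three known ideas are involved. Spread families of permutations are used in the spirit of Kupavskii and Zakharov \cite{KZ}. The conditioning argument in Lemma~\ref{pinning} is the ``pinning'' device of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. The counting of boxes in Lemma~\ref{gauge} goes back to Erd\H{o}s \cite{Er}.

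\section{Intersecting sets and labelled matchings.}\label{matchings}

Let $F$ be the set of elements of $K$ with a fixed point. It is closed under conjugation and inversion. Let $L$ be a maximum fixer and $u\in K\setminus L$. The set $Lu$ generates $\langle L,u\rangle$ as a semigroup, and this group is not a fixer. Hence there is a least integer $t(u)$ such that
\begin{equation}\label{tu}
(Lu)^{t(u)}\not\subseteq F,\qquad\text{and}\qquad 1\le t(u)\le|K|.
\end{equation}
So $u$ occurs fewer than $|K|$ times in an admissible tuple, and $r(K)$ is finite. Note that $L$ is isolated if and only if $t(u)=1$ for all $u\notin L$.

We take two disjoint copies of $[k]=\{1,\dots,k\}$, called the \emph{rows} and the \emph{columns}, and refer to their elements as \emph{vertices}. An \emph{edge} is a triple $(i,j,a)$ consisting of a row, a column and a \emph{label} $a\in K$. An element $g\in W_k$ is identified with a set of $k$ edges covering every vertex once; if $(i,j,a)\in g$ and $x\in\Delta^k$, then $(gx)_j=ax_i$.

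A \emph{cycle} consists of edges
\[e_s=(i_s,j_s,a_s),\qquad f_s=(i_{s+1},j_s,b_s)\qquad(1\le s\le t),\]
where $t\geq1$, the rows $i_s$ are distinct, the columns $j_s$ are distinct, and indices are read modulo $t$. Its \emph{product} is $b_t^{-1}a_t\cdots b_1^{-1}a_1$. It is a cycle \emph{of $(g,h)$} if every $e_s$ lies in $g$ and every $f_s$ lies in $h$.

\begin{lemma}\label{cycles}
Elements $g,h\in W_k$ intersect if and only if every cycle of $(g,h)$ has its product in $F$.
\end{lemma}
\begin{proof}
The cycles of $(g,h)$ partition the vertices. On one cycle, the equation $gx=hx$ reads $x_{i_{s+1}}=b_s^{-1}a_sx_{i_s}$ for all $s$. This is solvable exactly when the product fixes a point.
\end{proof}

To \emph{translate} a set $S\subseteq W_k$ is to replace it by $vSu$ with $u,v\in K^k$. This multiplies the labels in each row on the right, and the labels in each column on the left, by chosen elements of $K$. It preserves intersecting sets.

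Write $\alpha(W_k)=w_k\ell^kk!$, so that $w_k\ge1$. For a set $E$ of edges, put $S(E)=\{g\in S:E\subseteq g\}$. Unless stated otherwise, $\Pr$ refers to a uniformly random $g\in S$. In asymptotic statements $K$ is fixed and $k\to\infty$.

\begin{definition}
A sequence of intersecting sets $S\subseteq W_k$, indexed by an infinite set of integers $k$, is \emph{spread} if $|S|\ge(1-o(1))\ell^kk!$ and, for each fixed $t$,
\begin{equation}\label{spread}
\Pr(E\subseteq g)\le(1+o(1))(k\ell)^{-t}
\end{equation}
uniformly over all sets $E$ of $t$ edges.
\end{definition}

A spread sequence remains spread if we translate, pass to a subsequence, or delete $o(k!)$ members.

\begin{lemma}\label{records}
Let $k$ range over an infinite set on which $w_{k-t}\le(1+o(1))w_k$ for each fixed $t$. Then any choice of maximum intersecting sets of the groups $W_k$ is a spread sequence.
\end{lemma}
\begin{proof}
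Let $|E|=t$. By Lemma~\ref{cycles}, removing $E$ from the members of $S(E)$ and renumbering the remaining vertices gives an intersecting set of $W_{k-t}$. So $|S(E)|\le w_{k-t}\ell^{k-t}(k-t)!$, and \eqref{spread} follows.
\end{proof}

\begin{lemma}\label{count}
Given $t$ and $\varepsilon\in(0,1]$, there is $\eta=\eta(t,\varepsilon)>0$ such that the following holds for large $k$. Let $\mathcal T$ be a set of at most $\eta k^{2t}$ sequences of $t$ edges. Then at most $4^{-k}k!$ elements of $W_k$ contain a set of at least $\varepsilon k$ edges, all of whose sequences of $t$ distinct edges belong to $\mathcal T$.
\end{lemma}
\begin{proof}
Put $m=\lfloor\varepsilon k/t\rfloor$ and $n=mt$. Each element being counted contains at least $n!$ sequences of $n$ distinct edges that are concatenations of $m$ members of $\mathcal T$. There are at most $\eta^mk^{2n}$ concatenations, each contained in at most $|K|^k(k-n)!\le|K|^kk!/n!$ elements. As $k^n/n!\le e^k$, the number of elements is at most $\eta^m(e^2|K|)^kk!$. Since $m\ge\varepsilon k/(2t)$, a small $\eta$ suffices.
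\end{proof}

\section{Spread sequences and fixers.}\label{approx}

In this section $S$ is a spread sequence, and we recover a maximum fixer from it. A sequence of edges is \emph{realized in} a set $A\subseteq W_k$ if its terms are distinct and all lie in one member of $A$. When $A$ is not mentioned, it is $S$.

\begin{lemma}\label{pinning}
Fix $T\geq 1$. There is a set $\Gamma$ of at least $(\ell-o(1))k^2$ edges such that, for each $t\le T$, all but $o(k^{2t})$ of the sequences in $\Gamma^t$ are realized.
\end{lemma}
\begin{proof}
Fix a small $\delta>0$. Choose an integer $m\ge(\log|K|+1)/\delta$, and then $n>mT$ with $mT\log|K|+1\le\delta(n-mT)$. Each member of $S$ realizes $(1-o(1))k^n$ sequences of length $n$. By \eqref{spread}, there are therefore at least $(1-o(1))(\ell k^2)^n$ realized sequences of this length. Let $(X_1,\dots,X_n)$ be a uniformly random one, and put
\[h_j=\mathsf H(X_j\mid X_1,\dots,X_{j-1})-\log k^2,\]
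where $\mathsf H$ denotes entropy. The $X_j$ are exchangeable, so $\log|K|\ge h_1\ge\dots\ge h_n$. Also $\sum_jh_j\ge n\log\ell-1$ for large $k$. By the choice of $n$, we obtain $h_{mT+1}\ge\log\ell-\delta$. By the choice of $m$, there is then $s<m$ with $h_{sT+1}-h_{sT+T+1}\le\delta$.

Condition on a value $y$ of $(X_1,\dots,X_{sT})$. Let $q_y$ be the law of the next $T$ terms, and let $p_y$ be their common marginal. Writing $D$ for relative entropy and averaging over $y$, we have
\[\mathbb E\,D(q_y\,\|\,p_y^{\otimes T})=\sum_{i=1}^T(h_{sT+1}-h_{sT+i})\le T\delta,\qquad\mathbb E\,\mathsf H(p_y)\ge\log(\ell k^2)-\delta.\]
Since $\mathsf H(p_y)\le\log(|K|k^2)$ for all $y$, Markov's inequality gives a value $y$ for which $p=p_y$ satisfies
\[D(q_y\,\|\,p^{\otimes T})\le\sqrt\delta,\qquad\mathsf H(p)\ge\log(\ell k^2)-\delta_1.\]
Here and below, $\delta_1$ and $\delta_2$ are independent of $k$ and tend to $0$ with $\delta$.

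The law $q_y$ is supported on realized sequences. So these have $p^{\otimes T}$-measure at least $e^{-\sqrt\delta}\ge1-\sqrt\delta$. Put $\theta=\delta^{1/(4T)}$ and $\Gamma=\{e:p(e)\ge\theta k^{-2}\}$. Then at most $\delta^{1/4}k^{2T}$ sequences in $\Gamma^T$ are not realized. The $p$-measure $\beta$ of the complement of $\Gamma$ is at most $\theta|K|$, and
\[\mathsf H(p)\le\mathsf H(\beta,1-\beta)+(1-\beta)\log|\Gamma|+\beta\log(|K|k^2).\]
Hence $|\Gamma|\ge(\ell-\delta_2)k^2$. Letting $\delta\to0$ sufficiently slowly proves the case $t=T$. The smaller values of $t$ follow, since no extension of an unrealized sequence is realized.
\end{proof}

Given $\Gamma$, put $A(i,j)=\{a:(i,j,a)\in\Gamma\}$. The \emph{pattern} of a quadruple $(i,i',j,j')\in[k]^4$ consists of the sets $A(i,j)$, $A(i,j')$, $A(i',j)$ and $A(i',j')$. We view it as a labelled multigraph on two formal rows and two formal columns. A closed walk from the first row has a product, defined as for cycles, and these products form a subgroup of $K$. The pattern is \emph{faulty} if this subgroup is not a fixer.

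There are finitely many possible patterns. So we may fix $T\ge|K|$ such that each faulty pattern has a closed walk of length at most $2T$ with product outside $F$. We apply Lemma~\ref{pinning} with this $T$.

\begin{lemma}\label{gauge}
After translating and passing to a subsequence, there is a maximum fixer $L$ such that $\Gamma$ contains all but $o(k^2)$ of the edges with labels in $L$.
\end{lemma}
\begin{proof}
We first show that only $o(k^4)$ quadruples have a faulty pattern. Suppose instead that, for infinitely many $k$, one faulty pattern occurs for at least $\varepsilon k^4$ quadruples. Take a closed walk in it of length $2t\le2T$ with product outside $F$. By Jensen's inequality, applied once in each coordinate, there are at least $\varepsilon^{t^4}k^{4t}$ choices of $\mathbf i,\mathbf i',\mathbf j,\mathbf j'\in[k]^t$ such that all $t^4$ quadruples $(i_a,i'_b,j_c,j'_d)$ have this pattern.

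Replace the $s$th row of the walk by the $s$th term of $\mathbf i$ or $\mathbf i'$, according to which formal row it is, and treat the columns likewise. Keeping the labels, we obtain at least $\varepsilon^{t^4}k^{2t}$ closed walks $e_1,f_1,\dots,e_t,f_t$ in $\Gamma$. Each of them is determined by $(e_s)$, and also by $(f_s)$. By Lemma~\ref{pinning}, there is one for which both sequences are realized. Its vertices are then distinct, and it contradicts Lemma~\ref{cycles}.

If $(i,i',j,j')$ is not faulty, then $A(i,j)^{-1}A(i,j)$ lies in a fixer, so $|A(i,j)|\le\ell$. This bound therefore holds for all but $o(k^2)$ pairs. As $|\Gamma|\ge(\ell-o(1))k^2$, equality holds for all but $o(k^2)$ pairs. By averaging, there are $i_0,j_0$ such that, for all but $o(k^2)$ pairs $(i,j)$, the pattern of $(i_0,i,j_0,j)$ is not faulty and its four sets have size $\ell$.

Translate $S$ and $\Gamma$, first in the columns and then in the rows other than $i_0$, so that every nonempty set $A(i_0,j)$ or $A(i,j_0)$ contains $1$. For each pair $(i,j)$ as above, the fixer formed by the closed walks now contains both $A(i_0,j_0)$ and $A(i,j)$. Its order is at most $\ell$, so it equals both sets. Thus $L=A(i_0,j_0)$ is as required, and it is constant along a subsequence.
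\end{proof}

From now on, an edge is \emph{good} if its label lies in $L$, and \emph{bad} otherwise.

\begin{lemma}\label{fewbad}
After deleting at most $2^{-k}k!$ members, every member of $S$ has $o(k)$ bad edges.
\end{lemma}
\begin{proof}
Let $u\notin L$ and $t=t(u)$. By \eqref{tu}, there are $b_s\in L$ with $b_t^{-1}u\cdots b_1^{-1}u\notin F$. By Lemma~\ref{cycles}, if the sequence of edges $(i_s,j_s,u)$ is realized, then the sequence of good edges $(i_{s+1},j_s,b_s)$ is not. By Lemmas~\ref{pinning} and \ref{gauge}, only $o(k^{2t})$ sequences of $t$ good edges are unrealized. So only $o(k^{2t})$ sequences of $t$ edges labelled $u$ are realized. By Lemma~\ref{count}, for each fixed $\varepsilon>0$, at most $4^{-k}k!$ members have $\varepsilon k$ or more edges labelled $u$. Now sum over $u$ and let $\varepsilon\to0$ slowly.
\end{proof}

\section{Proof of Theorem~\ref{exact}}

The main step is the following strengthening of Lemma~\ref{fewbad}.

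\begin{prop}\label{structure}
Let $S$ be a spread sequence. After translating and passing to a subsequence, there are a maximum fixer $L$ and a constant $C$ such that all but at most $2^{1-k}k!$ members of $S$ have at most $C$ bad edges. If $L$ is isolated, we may take $C=0$.
\end{prop}

Until the proposition is proved, $S$ denotes the spread sequence left after the deletion in Lemma~\ref{fewbad}.

\begin{lemma}\label{heavy}
Fix $z$, $t$ and $c>0$. Uniformly over sets $E$ of $z$ edges with $\Pr(E\subseteq g)\ge ck^{-z}$, all but $o(k^{2t})$ sequences of $t$ good edges are realized in $S(E)$.
\end{lemma}
\begin{proof}
Suppose that a proportion at least $\delta>0$ of them are not, and fix $n$. Each member of $S(E)$ contains $(1-o(1))k^{nt}$ sequences of $nt$ distinct good edges outside $E$. Each of these is a concatenation of $n$ sequences realized in $S(E)$, so there are at most $(1-\delta)^n(\ell k^2)^{nt}$ possibilities. Applying \eqref{spread} to their unions with $E$, we get
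\[\Pr(E\subseteq g)\le(1+o(1))(1-\delta)^n(k\ell)^{-z}.\]
This is a contradiction if $n$ is large enough.
\end{proof}

We now make one more translation. Only $o(k)$ rows carry a good edge of $g$ with probability less than $1/2$. Translate each of these rows so that its most probable label becomes $1$, and then do the same for the columns. Every member still has $o(k)$ bad edges. By \eqref{spread}, the second step changes the label in a given row with probability $o(1)$. Hence, for large $k$,
\begin{equation}\label{goodlabel}
\text{at each vertex, some label in $L$ has probability at least $1/(3|K|)$.}
\end{equation}
Fix $\gamma>0$ such that $3t\gamma\ell^{3t}\le\eta(t,1/2)$ for all $t\le|K|$, with $\eta$ as in Lemma~\ref{count}. Let $X$ be the set of vertices at which $g$ has a bad edge with probability at least $\gamma$.

\begin{lemma}\label{exceptional}
The size of $X$ is bounded. If $L$ is isolated, then $X$ is empty for large $k$.
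\end{lemma}
\begin{proof}
Replacing $S$ by $S^{-1}$ interchanges rows and columns, so it is enough to consider rows. Fix $a\notin L$, $b\in L$ and $c>0$, and put $u=ab^{-1}$ and $t=t(u)$. We claim that, for large $k$, there are no distinct rows $i_1,\dots,i_t$ which all have label $a$ with probability at least $c$, and all have label $b$ with probability at least $c$.

Suppose that there are. Choose $l_s\in L$ with $l_tu\cdots l_1u\notin F$. Let $J$ be the set of $\mathbf j\in[k]^t$ such that $g$ contains all the edges $(i_s,j_s,a)$ with probability at least $ck^{-t}/2$. By \eqref{spread}, $|J|\ge ck^t/4$. Define $J'$ in the same way using $b$. For $(\mathbf j,\mathbf j',\mathbf x)\in J\times J'\times[k]^t$, consider the two sets of edges
\[\{(i_s,j_s,a),\ (x_s,j'_{s+1},l_s):s\le t\},\qquad\{(i_s,j'_s,b),\ (x_s,j_s,1):s\le t\}.\]
By Lemma~\ref{heavy}, for all but $o(k^{3t})$ of these triples, each set lies in a member of $S$ and the $4t$ vertices are distinct. The two sets then form a cycle with product $b^{-1}l_ta\cdots b^{-1}l_1a$, which is conjugate to $l_tu\cdots l_1u$. This contradicts Lemma~\ref{cycles} and proves the claim.

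Each row of $X$ has a label $a\notin L$ of probability at least $\gamma/|K|$, and a label $b\in L$ as in \eqref{goodlabel}. If $L$ is isolated, then $t=1$, and the claim shows that there is no such row.

In general, put $\theta=\gamma/(3|K|^2)$ and $R=\lceil2|K|/\theta\rceil$. If $X$ has at least $R|K|^2$ rows, then $R$ of them share the same pair $(a,b)$. Choose $g,h\in S$ independently, and let $N$ count those of the $R$ rows in which $g$ has label $a$ and $h$ has label $b$. Then $\mathbb EN\ge\theta R$, so $N\ge t$ with probability at least $\theta/2$. Thus some $t$ rows are all counted with probability at least $2^{-R-1}\theta$. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{structure}]
Let $u\notin L$ and $t=t(u)$. Let $E=\{(i_s,j_s,u):s\le t\}$ be a set of $t$ vertex-disjoint edges avoiding $X$. We show that $|S(E)|\le4^{-k}k!$.

With probability at least $1-2t\gamma-o(1)$, the edges of $g$ at the $2t$ vertices of $E$ are good and distinct. They then have the form
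\begin{equation}\label{config}
(x_s,j_s,b_s),\quad(i_{s+1},y_s,b'_s)\qquad(s\le t;\ b_s,b'_s\in L).
\end{equation}
There are $(k\ell)^{2t}$ such configurations, each of probability at most $(1+o(1))(k\ell)^{-2t}$. So at most $3t\gamma(k\ell)^{2t}$ of them are unrealized. Call $(\mathbf x,\mathbf y)$ \emph{blocked} if \eqref{config} is realized for all choices of the labels $b_s,b'_s$.

Suppose that a member of $S(E)$ contains distinct good edges $(x_s,y_s,c_s)$ for $s\le t$. Together with $E$ and \eqref{config}, they form a cycle whose product has the factors $(b'_s)^{-1}c_sb_s^{-1}u$. As $b_s$ and $b'_s$ vary, this product covers $(Lu)^t$. By \eqref{tu} and Lemma~\ref{cycles}, the pair $(\mathbf x,\mathbf y)$ is not blocked. Therefore at most $3t\gamma\ell^{3t}k^{2t}$ sequences of $t$ good edges are realized in $S(E)$. Every member has at least $k/2$ good edges, so Lemma~\ref{count} gives $|S(E)|\le4^{-k}k!$.

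The number of sets $E$ is polynomial in $k$, so the sets $S(E)$ together have at most $2^{-k}k!$ members. Any other member has at most $|X|$ edges meeting $X$ and, for each $u\notin L$, fewer than $t(u)$ edges labelled $u$ that avoid $X$. The proposition now follows from Lemmas~\ref{fewbad} and \ref{exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
(a) Take any spread sequence of maximum intersecting sets, and apply Proposition~\ref{structure} with $C=0$. Suppose that a member of $S$ has a bad edge $(i,j,u)$. As $L$ is isolated, there is $b\in L$ with $b^{-1}u\notin F$. By Lemma~\ref{cycles}, no member contains $(i,j,b)$. Hence, for large $k$,
\[|S|\le\Big(1-\frac1{k\ell}\Big)\ell^kk!+2^{1-k}k!<\ell^kk!,\]
which is absurd. So $S=L\wr S_k$. Thus every spread sequence of maximum sets has a subsequence consisting of translates of $L\wr S_k$, for some maximum fixer $L$.

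Let $w=\limsup w_k$. If $w$ is finite, choose an infinite set of $k$ on which $w_k\to w$. If not, choose those $k$ for which $w_k$ exceeds all earlier terms. In both cases Lemma~\ref{records} applies, and we conclude that $w=1$. Therefore $w_k\to1$, and Lemma~\ref{records} applies to every infinite set of $k$. It follows that, for all but finitely many $k$, every maximum intersecting set is a translate of some $L\wr S_k$. Conversely, every coset of a conjugate of $L\wr S_k$ is intersecting.

(b) Let $L$ be a maximum fixer with $Lu\subseteq F$, where $u\notin L$. Consider the $2\ell^kk!$ elements whose label in the first row lies in $L\cup Lu$, and whose other labels lie in $L$. The product of a cycle of two such elements is conjugate to an element of $L\cup LuL\cup Lu^{-1}L$. This set is contained in $F$, so these elements form an intersecting set.
\end{proof}

\section{Proof of Theorem~\ref{growth}}

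Put $r=r(K)$. For the lower bound, let $(u_1,\dots,u_r)$ be admissible for a maximum fixer $L$. Consider the elements of $W_k$ with exactly $r$ bad edges, whose labels are $u_1,\dots,u_r$ in some order. There are at least $\binom kr\ell^{k-r}k!$ of them, and they form an intersecting set by Lemma~\ref{cycles}.

For the upper bound we need one more lemma. Let $Z$ be a set of vertices and let $m\ge0$. A \emph{$(Z,m)$-frame} is a sequence of good edges consisting of one edge at each vertex of $Z$, in a fixed order, followed by $m$ arbitrary good edges. There are $(k\ell)^{|Z|}(k^2\ell)^m$ such frames.

\begin{lemma}\label{frames}
Fix $C,z,m$ and $\delta>0$. Let $E$ be a set of at most $C$ bad edges. Let $A$ consist of at least $k^{-2C-1}\ell^kk!$ elements of $W_k$, each having $E$ as its set of bad edges. Then there is a set $Y$ of $O(\log k)$ vertices such that, for every set $Z$ of $z$ vertices outside $Y$, all but a proportion $\delta$ of the $(Z,m)$-frames are realized in $A$.
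\end{lemma}
\begin{proof}
Call a set $Z$ of $z$ vertices avoiding $E$ \emph{deficient} if the conclusion fails for it. Choose a constant $C'$ such that $n=\lceil C'\log k\rceil$ satisfies $(1-\delta/2)^n<k^{-2C-1}$. Suppose that there are $(2z+2m+1)n$ pairwise disjoint deficient sets, where the empty set may be repeated if $z=0$.

Let $g$ be uniformly random among all elements of $W_k$ whose set of bad edges is $E$. There are at most $\ell^kk!$ of these. We expose edges of $g$ in $n$ rounds. In each round, choose an unused deficient set $Z$ that meets no exposed edge. Expose the edges at its vertices, and then the edges in $m$ random rows not covered by $E$ or by earlier edges. A round spoils at most $2z+2m+1$ of our sets, so a choice of $Z$ is always available.

Only $O(\log k)$ vertices are ever covered. So, given the earlier rounds, the frame exposed in a round is within $o(1)$ of a uniform $(Z,m)$-frame in total variation. The conditional probability that it is realized in $A$, or has a repeated term, is therefore at most $1-\delta/2$. If $g\in A$, then this happens in every round. Hence $|A|\le(1-\delta/2)^n\ell^kk!$, a contradiction.

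If $z=0$, this shows that the empty set is not deficient. Otherwise, let $Y$ consist of the vertices of $E$ and those of a maximal collection of disjoint deficient sets.
\end{proof}

Suppose that $w_k/k^{r+\varepsilon}$ is unbounded for some $\varepsilon>0$, and consider those $k$ for which this ratio exceeds all its earlier values. By Lemma~\ref{records}, maximum intersecting sets $S$ for these $k$ form a spread sequence. Apply Proposition~\ref{structure} to obtain $L$ and $C$. For a set $E$ of at most $C$ bad edges, let $S_E$ consist of the members whose set of bad edges is exactly $E$. Call $E$ \emph{large} if $|S_E|\ge k^{-2C-1}\ell^kk!$. There are $O(k^{2C})$ sets $E$, so only $o(\ell^kk!)$ members of $S$ lie outside the sets $S_E$ with $E$ large.

Fix $\mathbf u=(u_1,\dots,u_{r+1})\in(K\setminus L)^{r+1}$. This tuple is not admissible, so there is a derangement $l_1x_1\cdots l_tx_t$ of the form described before Theorem~\ref{growth}. A \emph{$\mathbf u$-set} is a set of $r+1$ edges, with respective labels $u_1,\dots,u_{r+1}$, contained in a large set.

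\begin{lemma}\label{packing}
Every collection of pairwise vertex-disjoint $\mathbf u$-sets has $O(\log k)$ members.
\end{lemma}
\begin{proof}
Let $B_1,\dots,B_n$ be such a collection, with $B_i\subseteq E_i$ and $E_i$ large. Apply Lemma~\ref{frames} to $S_{E_i}$ with $\delta=\ell^{-3t}/3$ and all $z,m\le3t$, and let $Y_i$ be the union of the resulting sets. Each $Y_i$ meets $O(\log k)$ of the sets $B_j$. So, if $n$ exceeds a suitable multiple of $\log k$, there are $i\ne j$ such that $B_i$ avoids $Y_j$ and $B_j$ avoids $Y_i$.

We construct a cycle with $3t$ rows and $3t$ columns. Its product splits into $t$ consecutive blocks of the form
\[b_{p+2}^{-1}\,a_{p+2}\,b_{p+1}^{-1}\,a_{p+1}\,b_p^{-1}\,a_p,\]
and we make the $s$th block from the left equal to $l_sx_s$. Put $a_{p+2}=l_s$. If $x_s$ is the symbol $u_v$, let $e_{p+1}$ be the $v$th edge of $B_i$. If it is $u_v^{-1}$, let $f_{p+1}$ be the $v$th edge of $B_j$. Give all remaining edges the label $1$, and choose all remaining vertices independently and uniformly at random. The vertices are distinct with probability $1-o(1)$.

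Let $Z$ be the set of vertices of the edges taken from $B_j$. No edge of the cycle joins two of the bad edges. Hence the good edges among $e_1,\dots,e_{3t}$ form a $(Z,m)$-frame for some $m$, uniformly distributed among the frames with its labels. Those frames make up a proportion at least $\ell^{-3t}$ of all $(Z,m)$-frames. So our frame is realized in $S_{E_i}$ with probability at least $2/3$. In the same way, the good edges among $f_1,\dots,f_{3t}$ are realized in $S_{E_j}$ with probability at least $2/3$. For some choice of vertices we therefore obtain a cycle of two members of $S$ with product $l_1x_1\cdots l_tx_t$. This contradicts Lemma~\ref{cycles}.
\end{proof}

Taking a maximal collection for each $\mathbf u$, we obtain a set $Y$ of $O(\log k)$ vertices that meets every $\mathbf u$-set, for every $\mathbf u$. A large set thus has at most $r$ edges avoiding $Y$. There are $O(k^2)$ edges in all, of which $O(k\log k)$ meet $Y$. So there are $O(k^{s+r}(\log k)^C)$ large sets $E$ of size $s\le C$, and each satisfies $|S_E|\le\ell^k(k-s)!$. Summing over $s$ gives
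\[w_k=O\big(k^r(\log k)^C\big)\]
along our subsequence. This contradicts the choice of the sequence, and Theorem~\ref{growth} is proved.\qed

\section{EKR-module property for product actions.}

In this section we prove Theorem~\ref{criteria}. For $\chi\in\Irr(K)$, let $V_\chi$ be a module affording $\chi$. For $L\le K$, the dimension $d_\chi(L)$ of the fixed space $V_\chi^L$ is the multiplicity of $\chi$ in $\pi_L$.

We recall the irreducible $W_k$-modules from \cite[Chapter 4]{JK}. They are indexed by families $\lambda=(\lambda_\chi)_{\chi\in\Irr(K)}$ of partitions whose sizes $k_\chi$ add up to $k$. The module $V_\lambda$ is induced from the module
\[\bigotimes_\chi\big(V_\chi^{\otimes k_\chi}\otimes M_{\lambda_\chi}\big)\]
for $\prod_\chi K\wr S_{k_\chi}$, where $M_\mu$ is the Specht module of shape $\mu$.

\begin{lemma}\label{fixedvec}
The module $V_\lambda$ has a nonzero vector fixed by $L\wr S_k$ if and only if each $\lambda_\chi$ has at most $d_\chi(L)$ parts.
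\end{lemma}
\begin{proof}
The product of the subgroups $L\wr S_k$ and $\prod_\chi K\wr S_{k_\chi}$ is $W_k$. By Mackey's formula, the fixed space is isomorphic to
\[\bigotimes_\chi\big((V_\chi^L)^{\otimes k_\chi}\otimes M_{\lambda_\chi}\big)^{S_{k_\chi}}.\]
By Schur--Weyl duality, the factor for $\chi$ is nonzero exactly when $\lambda_\chi$ has at most $\dim V_\chi^L$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria}]
A point stabilizer of $W_k$ is conjugate to $H\wr S_k$, and $\ell\ge|H|$. So (a) follows from Theorem~\ref{exact}.

Suppose that $W_k$ has the strict-EKR property. By (a), $\ell=|H|$ and all maximum fixers, including $H$, are isolated. For each maximum fixer $L$, the group $L\wr S_k$ is a maximum intersecting set containing the identity, and hence is a point stabilizer. Thus $L$ fixes a point of $\Delta$ and is conjugate to $H$. The converse is immediate from Theorem~\ref{exact}(a), and this proves (b).

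For (c) we use \cite[Lemma 2.4]{LP}: if $M$ is a subgroup of a finite group $G$, then the characteristic vectors of the cosets of the conjugates of $M$ span the sum of those minimal ideals of $\mathbb CG$ whose irreducible modules have a nonzero $M$-fixed vector. By Theorem~\ref{exact}(a), the EKR-module property therefore holds if and only if, for each maximum fixer $L$, every $V_\lambda$ with a nonzero $(L\wr S_k)$-fixed vector also has a nonzero $(H\wr S_k)$-fixed vector.

By Lemma~\ref{fixedvec}, this is the case if $d_\chi(L)\le d_\chi(H)$ for all $\chi$. Suppose instead that $d_\chi(L)>d=d_\chi(H)$ for some $\chi$, which must be nontrivial. Take $\lambda_\chi=(1^{d+1})$, assign the partition $(k-d-1)$ to the trivial character, and leave the other partitions empty. Then $V_\lambda$ has a nonzero fixed vector for $L\wr S_k$ but none for $H\wr S_k$. This proves (c).

Finally, $\ell=|H|$ holds exactly when $\pi_L$ and $\pi_H$ have the same degree. The last assertion thus follows from (a) and (c).
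\end{proof}

\section{Some primitive groups in product action.}

We finish by deducing the two corollaries.

\begin{proof}[Proof of Corollary~\ref{psl2}]
M\"uller \cite[Theorem 1.2]{Mu2} proved that, in a primitive group with socle $\PSL(2,q)$, each point is sent to each other point by a derangement. So $H$ is isolated, and Theorem~\ref{criteria}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sqrt}]
By \cite[Corollary 5 and Theorem 6]{HLX}, the number $\rho_0=\ell/(|H|\sqrt{|\Delta|})$ is strictly less than $1/\sqrt2$ for these groups. By Theorem~\ref{growth},
\[\frac{\alpha(W_k)}{|H\wr S_k|\sqrt{|\Delta|^k}}=k^{r(K)+o(1)}\rho_0^{\,k},\]
which is less than $2^{-k/2}$ for large $k$.
\end{proof}

The last formula holds for every $K$. Consequently, the groups $K\wr S_k$ satisfy the conjectured bound of \cite{LPSX} whenever $\rho_0<1$, and violate it whenever $\rho_0>1$.

\end{document}
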